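\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\coll}[1]{\lVert #1\rVert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\er}[1]{\lfloor #1\rfloor}
\newcommand{\lin}{\multimap}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\first}{\mathrm{first}}

\begin{document}

\title{From Unsafe Grammars of Order Four to Linear Bounded Automata}
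\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-order grammars generate words by running simply typed recursive
programs. Their languages are known to be context-sensitive when the grammar is
\emph{safe} or has order at most three, and a recent preprint announces that
this fails in general. We settle the next order: every word language of order
four is context-sensitive, with no safety assumption. The same holds for tree
languages of order three.

The proof has two parts. First we replace a derivation by a static
\emph{witness}, indexed by a position as in generalized species of structures,
and we give each closed witness of order at most two an integer \emph{payoff}.
Payoff is superadditive, and the contexts that leave it unchanged collapse to
finitely many functions.

We then use payoff to compress the terms of a derivation as it runs. The outcome
is a finite rewriting system that produces each tree of the language within
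linear workspace.
\end{abstract}

\maketitle

\section{Introduction}

Allowing the nonterminals of a grammar to take functions as parameters extends
the regular and context-free languages to an infinite hierarchy \cite{Dam82}.
This hierarchy describes the behaviour of higher-order recursive programs, and
corresponds to collapsible pushdown automata \cite{HMOS08}. Its place among the
classical language families has proved hard to determine.

This paper compares two ways of describing a language:
\begin{itemize}
\item \emph{Word grammars of order four}. Their derivations may pass through
  terms far larger than the word they produce.
\item \emph{Linear bounded automata}, that is, nondeterministic Turing machines
  running in linear space. They accept exactly the context-sensitive languages
  \cite{Kur64}.
\end{itemize}
Our main result (Theorem~\ref{th:main}) is that every language of the first kind
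is also of the second kind.

\subsection{Safe and unsafe grammars}

The early theory of higher-order grammars assumed a restriction now called
\emph{safety}. Roughly, a term passed as an argument may not mention a parameter
of order lower than its own. Safe word languages of order two are the indexed
languages, which Aho proved context-sensitive \cite{Aho68}. Inaba and Maneth
extended this to safe languages of all orders \cite{IM08}.

Without safety, progress has come one order at a time. At order two, safety does
not restrict word languages \cite{AMO05}. Kobayashi, Inaba and Tsukada proved
that unsafe \emph{tree} languages of order two are context-sensitive
\cite{KIT14}. By a theorem of Asada and Kobayashi \cite{AK16}, this covers word
languages of order three. The question for higher orders was left open (see for
instance \cite[\S1.1]{Par20}), and a recent preprint \cite{Pre26} announces that
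it has a negative answer in general.

It remains to find out how far context-sensitivity extends. To our knowledge the
result of \cite{KIT14} was the best positive one, and we improve it by one
order. The new feature at this order is that arguments may themselves take
functions as arguments, while capturing data of any lower order. Such arguments
can iterate and duplicate their inputs without producing any output of their
own.

\subsection{Derivations, witnesses and payoff}

Our analysis has parallels with the work of Clairambault, Olimpieri and Paquet
\cite{COP25}, who collapse a dynamic model of programs onto the static model of
generalized species \cite{FGHW08}. Time is forgotten, and an execution becomes a
\emph{witness} for a \emph{position}, which lists the calls made across an
interface. A \emph{payoff} on positions, going back to Melli\`es \cite{Mel05},
then constrains what can happen at an interface hidden by composition.

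We apply similar notions to a question about space. Fix a derivation of a tree $T$.
Each use of each argument has a witness, and we measure it by the number
\[
\kappa \;=\; 2\cdot(\text{terminals it emits})
 \;+\; (\text{active calls it makes}) \;-\; 1 .
\]
Here a call is \emph{active} when it returns after some output has been
produced. Unlike the payoff of \cite{COP25}, this one is unbounded. For
arguments of order at most two it has three properties. It is superadditive, and
equals $2|T|-1$ on the whole derivation. Witnesses with $\kappa\le 0$ collapse to
finitely many functions. So do the contexts that leave $\kappa$ unchanged.
Replacing these two kinds of pieces by constants leaves a term of size $O(|T|)$.

We take the static viewpoint and its vocabulary from \cite{COP25}, but use none of its theorems. Several
other ingredients are also borrowed. Our witnesses are rigid resource terms
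\cite{TAO17,MPV18}, the list-based form of the resource terms of Ehrhard and
Regnier \cite{ER08}. The plan of bounding intermediate terms, with sums in
argument position and with trivial combinators removed, is that of \cite{KIT14},
and is related to the garbage-free forms of \cite{IM08}. Parys \cite{Par16}
estimates output size by counting duplications of productive arguments, which is
close in spirit to counting active calls.

\subsection{Outline and contributions}

\subsubsection*{Grammars}
Section~\ref{sec:grammars} recalls higher-order grammars and their extensional
model. It also introduces rewriting by \emph{laws}, which is sound by
construction.

\subsubsection*{The static analysis}
Section~\ref{sec:witnesses} defines positions, witnesses and payoff, and proves
superadditivity (Proposition~\ref{prop:payoff}). Section~\ref{sec:collapse}
collapses witnesses into the extensional model, and extracts a finite set of
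constants.

\subsubsection*{Back to derivations}
Section~\ref{sec:compact} uses these constants to compress terms.
Section~\ref{sec:linear} shows that a whole derivation can be run in compressed
form (Theorem~\ref{th:workspace}). Section~\ref{sec:words} deduces
context-sensitivity.

\section{A Tour of Higher-Order Grammars}\label{sec:grammars}

We first fix the grammars we study, and then a flexible way of rewriting their
terms.

\subsection{Grammars}

\textbf{Types} are given by $\sigma ::= o \mid \sigma\to\sigma$. Each type has
the form $\sigma_1\to\dots\to\sigma_m\to o$, and the $\sigma_i$ are its
\textbf{argument types}. Its \textbf{order} is $0$ if $m=0$, and otherwise one
more than the largest order of a $\sigma_i$. The type $o$ is called
\textbf{ground}.

We follow the conventions of \cite{KIT14,AK16}. A \textbf{tree grammar} $G$ has
finitely many terminals $a:o^k\to o$, finitely many typed nonterminals including
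a start symbol $S:o$, and finitely many rules
\[
F\,x_1\dots x_m \to t .
\]
Both sides have type $o$, and $t$ is built by application from terminals,
nonterminals and the $x_i$. A derivation step replaces $F\,u_1\dots u_m$ by
$t[\vec u/\vec x]$, at a place with only terminals above it. The language
$\Lang(G)$ consists of the finite trees of terminals derivable from $S$. We write
$|T|$ for the number of nodes of a tree $T$. The \textbf{order} of $G$ is the
largest order of a nonterminal.

In a \textbf{word grammar} all terminals are unary except for a nullary end
marker, so that trees are words. Orders $0$ and $1$ give the regular and the
context-free languages.

\begin{exa}\label{ex:grammar}
Take a binary terminal $\mathsf{br}$, nullary terminals $\mathsf a,\mathsf
b,\mathsf c$, and the rules
\[
\begin{array}{lll}
S\to F\,\mathit{Two} &
F\,z\to \mathsf{br}\,\mathsf a\,(F\,(\mathit{Sq}\,z))\qquad &
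\mathit{Opt}\,x\to x\\
\mathit{Two}\,f\,x\to f\,(f\,x)\qquad &
F\,z\to z\,\mathit{Opt}\,\mathsf c &
\mathit{Opt}\,x\to \mathsf{br}\,\mathsf b\,x\\
\mathit{Sq}\,z\,f\,x\to z\,(z\,f)\,x .
\end{array}
\]
This grammar has order $3$. The leaves of its trees spell the words $\mathsf
a^n\mathsf b^k\mathsf c$ with $k\le 2^{2^n}$. For $k=0$ the derivation is unique
and has more than $2^{2^n}$ steps. Its terms are distinct, so one of them has
size exponential in $n$.
\end{exa}

Until the end of Section~\ref{sec:linear}, we fix a tree grammar $G$ of order at
most $3$. All implicit constants depend only on $G$. Let $\A$ be the least set of
types that contains $o$ and the argument types of the nonterminals, and is closed
under taking argument types. It is finite, and \emph{all its members have order
at most $2$}.

\subsection{The extensional model}

Let $D_o$ be the powerset of the set of trees, and let $D_{\sigma\to\tau}$ be the
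set of monotone maps $D_\sigma\to D_\tau$, ordered pointwise. These are complete
lattices, with order $\sqsubseteq$ and least element $\bot$. At a type of order
$1$, we write $\pi_j$ for the $j$-th projection. Terminals are interpreted by
\[
\intr{a}(X_1)\dots(X_k)=\{a\,T_1\dots T_k \mid T_i\in X_i\}.
\]
Nonterminals are interpreted by the least family such that
$\intr{\lambda\vec x.\,t}\sqsubseteq\intr{F}$ for each rule $F\,\vec x\to t$. We
need one half of the usual adequacy property.

\begin{lem}\label{lem:adequacy}
We have $\intr{S}\subseteq\Lang(G)$.
\end{lem}
\begin{proof}
We relate elements to closed terms. At type $o$, let $X\lhd t$ if all trees in
$X$ are derivable from $t$. At higher types, let $f\lhd t$ if $f(X)\lhd t\,u$
whenever $X\lhd u$. By induction on types, the elements related to a given term
are closed downwards and under all joins. Let $f_F$ be the largest element
related to $F$, and interpret each $F$ by $f_F$.

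We have $\intr a\lhd a$ for each terminal. So for a rule $F\,\vec x\to t$ and
$X_i\lhd u_i$, the value of $t$ at $\vec X$ is related to $t[\vec u/\vec x]$, and
hence to $F\,\vec u$. Thus the family $(f_F)$ satisfies the defining
inequalities, and $\intr S\subseteq f_S=\Lang(G)$.
\end{proof}

\subsection{Rewriting by laws}\label{sec:laws}

Suppose given a finite set $\K$ of additional typed constants $P$, each with a
denotation $\intr P$. We choose $\K$ in Section~\ref{sec:wirings}. For each
$\sigma\in\A$ we also add symbols $0:\sigma$ and $+:\sigma\to\sigma\to\sigma$,
denoting $\bot$ and binary join. An \textbf{expression} is a term built by
application from terminals, nonterminals, these new symbols, and variables with
types in $\A$. Its \textbf{size} is its number of symbols.

\begin{defi}
A \textbf{law} $\ell\Rightarrow\ell'$ is a pair of expressions of the same type
such that every variable of $\ell'$ occurs in $\ell$, and
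$\intr{\ell'}\sqsubseteq\intr{\ell}$ for all values of the variables.

For closed expressions, we write $t\Rightarrow_B t'$ if $t'$ is obtained from $t$
by replacing a subterm $\ell\theta$ with $\ell'\theta$. Here $\theta$ is a
substitution, and $\ell\Rightarrow\ell'$ is a law whose sides have size at most
$B$.
\end{defi}

Up to renaming, finitely many laws have size at most $B$. By monotonicity,
rewriting never increases the denotation. So Lemma~\ref{lem:adequacy} gives:

\begin{lem}\label{lem:sound}
For any $\K$ and $B$, if $S\Rightarrow_B^* T$ and $T$ is a tree, then
$T\in\Lang(G)$.
\end{lem}

Every rule of $G$ is a law, and so are
\[
x\Rightarrow x+x,\qquad x\Rightarrow x+0,\qquad x+x'\Rightarrow x .
\]
Associativity and commutativity of $+$ are laws that preserve size, and we apply
them silently. From now on we omit $B$, and check as we go that the laws we use
have bounded size.

\section{Positions, Witnesses and Payoff}\label{sec:witnesses}

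We now turn to the static description of executions.

\subsection{Positions}

As in generalized species, a position of a function type consists of a list of
positions of its source and one position of its target. At ground type we record
a depth in the output tree.

\begin{defi}
A \textbf{position} of type $o$ is a natural number. A position of type
$\sigma\to\tau$ has the form $\seq{\alpha_1,\dots,\alpha_p}\lin\beta$ with
$p\ge0$, where the $\alpha_i$ are positions of type $\sigma$ and $\beta$ is a
position of type $\tau$.
\end{defi}

A position remembers its type, and has the order of that type. Each position can
be written $\alpha=A_1\lin\dots\lin A_m\lin d$. We call $d$ its \textbf{depth},
and the entries of the lists $A_i$ its \textbf{calls}, counted with multiplicity.
If $\alpha$ has order at most $1$, its calls are numbers, which we also call its
\textbf{exits}.

\begin{defi}
A position of order at most $1$ and depth $d$ is
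\[
\begin{array}{rl}
\textbf{final}  & \text{if it has no exit,}\\
\textbf{idle}   & \text{if it has exactly one exit, and this exit is $d$,}\\
\textbf{active} & \text{otherwise.}
\end{array}
\]
It is \textbf{descending} if it is idle, or if all its exits are greater than
$d$.

A position $\alpha$ of order at most $2$ is \textbf{proper} if all its calls are
descending. We write $\act(\alpha)$ for its number of active calls.
\end{defi}

In particular, ground positions are final and descending.

\subsection{Witnesses}

\textbf{Witnesses} are the linear terms
\[
s ::= y \mid a_d \mid \lambda\seq{y_1,\dots,y_p}.\,s \mid s\seq{s_1,\dots,s_p}
\]
typed by positions. Each variable has a fixed position. For a terminal $a$ of
arity $k$, the constant $a_d$ has position $\seq{d+1}\lin\dots\lin\seq{d+1}\lin
d$, with $k$ lists. If $y_i:\alpha_i$ and $s:\beta$, then
$\lambda\seq{\vec y}.\,s:\seq{\vec\alpha}\lin\beta$. If
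$s:\seq{\vec\alpha}\lin\beta$ and $s_i:\alpha_i$, then $s\seq{\vec s}:\beta$.
Empty lists carry a type. \emph{Linear} means that no variable is used twice, and
every bound variable is used.

This is a simply typed calculus with polyadic abstraction, with
\[
(\lambda\seq{\vec y}.\,s)\seq{\vec s}\to_\beta s[\vec s/\vec y],
\qquad\qquad
s\to_\eta\lambda\seq{\vec y}.\,s\seq{\vec y}.
\]
As usual, each witness $s$ has a unique $\beta$-normal $\eta$-long form $\nf(s)$.
It is reached by $\eta$-expanding fully and then $\beta$-reducing. We call such
forms \textbf{normal}. By linearity, $\beta$-reduction decreases size, and both
rules preserve the number $\#s$ of occurrences of terminals.

A normal witness has the form $\lambda Y_1\dots\lambda Y_m.\,b$, where the $Y_i$
are lists of variables. Its \textbf{body} $b=h\,U_1\dots U_k$ has ground type.
The \textbf{head} $h$ is a variable or a terminal, and the \textbf{arguments},
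that is, the members of the lists $U_i$, are normal. The bodies occurring in a
normal witness thus form a tree, and we call them its \textbf{nodes}. The depth
of a node is its position. A node is final, idle or active if its head is a
variable whose position is of that kind. A final node has no child. An idle node
has exactly one child, of the same depth.

\begin{lem}\label{lem:proper}
\emph{(1)} A closed witness of order at most $1$ has a descending position. If
this position is idle, the body of its normal form is a variable.

\emph{(2)} In a closed witness of ground type, every closed subterm of order at
most $2$ has a proper position.
\end{lem}
\begin{proof}
(1) The body of the normal form is a tree of terminals and ground variables. If
it is a variable, the position is idle. Otherwise every variable is strictly
deeper than the root.

(2) Replace the subterm by a variable $z$, and normalize. The only binders in the
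normal form are those at the front of the arguments of $z$. So these arguments
are closed, and (1) applies to them. Their positions are the calls of the
position of $z$.
\end{proof}

\subsection{Payoff}

\begin{defi}
The \textbf{payoff} of a closed witness $s:\alpha$ of order at most $2$ is
\[
\kappa(s)=2\,\#s+\act(\alpha)-1 .
\]
We call $s$ \textbf{heavy} if $\kappa(s)\ge1$, and \textbf{light} otherwise.
\end{defi}

So $s$ is light exactly when it has no terminal and at most one active call. A
closed witness of ground type normalizes to a tree $T$, annotated with depths. It
is heavy, with payoff $2|T|-1$. A closed witness with an idle position is light,
by Lemma~\ref{lem:proper}(1).

\begin{exa}
A use of $\mathit{Two}$ in Example~\ref{ex:grammar} has witness
$\lambda\seq{f,g}.\,\lambda\seq{x}.\,f\seq{g\seq x}$, where $f:\seq{d_1}\lin d_0$
and $g:\seq{d_2}\lin d_1$. Its payoff is $1$, $0$ or $-1$, according to whether
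two, one or none of the inequalities $d_0\le d_1\le d_2$ are strict. In the long
derivation of $\mathsf a^n\mathsf c$, all uses of $\mathit{Two}$ are light.
\end{exa}

Contexts that add nothing to the payoff turn out to have a very simple shape.

\begin{defi}
A \textbf{relay} is a closed normal witness $\lambda\seq z.\,c$ without
terminals, such that:
\begin{enumerate}
\item $z$ has order $2$, and $c$ has order at most $2$;
\item all nodes strictly above the node with head $z$ are idle;
\item each argument of $z$ contains at most one active node.
\end{enumerate}
\end{defi}

The next proposition is the core of the paper.

\begin{prop}\label{prop:payoff}
Let $c$ be a witness of order at most $2$ whose free variables are
$z_1,\dots,z_m$, with $m\ge1$, all of order at most $2$. Let $s_j$ be a closed
witness with the position of $z_j$. Then
\[
\kappa(c[\vec s/\vec z])\;\ge\;\kappa(s_1)+\dots+\kappa(s_m).
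\]
If $m=1$ and equality holds, then $\lambda\seq{z_1}.\,\nf(c)$ is light or is a
relay.
\end{prop}
\begin{proof}
Payoff depends only on the position and the number of terminals, so we may assume
that $c=\lambda Y_1\dots\lambda Y_p.\,b$ is normal. Let $\alpha$ be its position,
and $\alpha_j$ that of $z_j$. The variables of the $Y_i$ correspond to the calls
of $\alpha$. Every other bound variable is bound by an argument of some $z_j$,
and is therefore ground.

Call a node \emph{solid} if its head is a terminal, some $z_j$, or an active
variable of some $Y_i$. By linearity, there are $\#c+m+\act(\alpha)$ solid nodes.
Every other node is idle or final. So from any node $b'$ there is a unique way to
descend until we meet a node that is solid or has no child. Call this node
$\first(b')$.

The node $\first(b)$ is solid, since $z_1$ occurs in $b$. Next, let $b'$ be the
body of an argument of some $z_j$, and suppose this argument has an active
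position. We claim that $\first(b')$ is solid. If not, $b'$ is a chain of idle
nodes ending in a final node. The argument binds at least one ground variable,
and all the variables it binds occur in $b'$. So it binds exactly one, which ends
the chain and has the depth of $b'$. Its position is then idle, a contradiction.

We have found $1+\sum_j\act(\alpha_j)$ solid nodes, and they are distinct.
Indeed, the descents start at distinct nodes, they only step out of non-solid
nodes, and no starting node has a non-solid parent. Hence
\[
\delta=\#c+m+\act(\alpha)-1-\sum_j\act(\alpha_j)
\]
is non-negative. Expanding the definition of payoff gives
\[
\kappa(c[\vec s/\vec z])-\sum_j\kappa(s_j)=\#c+\delta\ge0 .
\]

Suppose now that $m=1$ and equality holds. Then $\#c=0$, and we have found all
the solid nodes. The node with head $z_1$ is not inside an argument of $z_1$, so
it is $\first(b)$, and only idle nodes lie above it. Each argument of $z_1$
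contains one solid node if its position is active, and none otherwise. If $z_1$
has order $2$, we have a relay. If $z_1$ has order at most $1$, its arguments are
ground. Then no variable other than $z_1$ is active, so $\lambda\seq{z_1}.\,c$ is
light.
\end{proof}

\section{Collapsing Witnesses}\label{sec:collapse}

There are infinitely many light witnesses and relays, since lists and chains of
idle nodes can have any length. We now map witnesses into the extensional model
in a way that forgets both lengths.

\subsection{The collapse}

Lists will become joins, and idle calls will become tests. For $f$ of a type of
order $1$, set
\[
\test_j(f)=\begin{cases}\pi_j&\text{if }\pi_j\sqsubseteq f,\\
\bot&\text{otherwise.}\end{cases}
\]
This is monotone in $f$, and $\test_j(f)\sqsubseteq f$.

\begin{defi}
Let $s$ be a witness of type $\sigma$, and let $\rho$ assign to each free variable
an element of the lattice of its type. The \textbf{collapse}
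$\coll s_\rho\in D_\sigma$ is given by
\begin{align*}
\coll y_\rho&=\begin{cases}
  \test_j(\rho(y))&\text{if $y$ is idle, with its exit in the $j$-th list,}\\
  \rho(y)&\text{otherwise,}\end{cases}\\
\coll{a_d}_\rho&=\intr a,\\
\coll{\lambda\seq{y_1,\dots,y_p}.\,s}_\rho&=
  \bigl(X\mapsto\coll s_{\rho[y_1:=X,\dots,y_p:=X]}\bigr),\\
\coll{s\seq{s_1,\dots,s_p}}_\rho&=
  \coll s_\rho\bigl(\coll{s_1}_\rho\sqcup\dots\sqcup\coll{s_p}_\rho\bigr).
\end{align*}
\end{defi}

Each clause is monotone in $\rho$ and in the collapses of the subterms. An idle
node has the value of its child if its test succeeds, and is empty otherwise.

\subsection{Compatibility with normalization}

The collapse is not invariant under reduction. It does satisfy an inequality,
provided that witnesses with idle positions really behave as projections. This
requires a condition on free variables.

A \textbf{hole} is a variable of order at most $2$ whose position is proper, and
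is the position of some heavy closed witness. A witness is \textbf{admissible} if
its free variables have descending positions, with at most one exception, which
must be a hole.

\begin{lem}\label{lem:idle}
Let $s$ be admissible, with an idle position whose exit is in the $j$-th list.
Then $\coll{\nf(s)}_\rho\in\{\pi_j,\bot\}$ for every $\rho$.
\end{lem}
\begin{proof}
Let $z$ be the exceptional variable, if there is one, and let $d$ be its depth.
Take a heavy closed normal witness with the position of $z$, and let $b$ be its
body. The heads in $b$ are terminals or descending variables. So depth never
decreases along a branch of $b$, and it increases at each step out of a non-idle
node. Each call of $z$ is the position of a head in $b$, and so has depth at
least $d$. Moreover, a \emph{final} call of $z$ has depth greater than $d$.
Otherwise $b$ would be a chain of idle nodes ending in a final node, and the
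payoff would be $-1$.

Now let $x$ be the unique variable bound at the front of $\nf(s)$, and consider
the branch from the root to $x$. Depth never decreases along this branch, and is
the same at both ends. So every node strictly above $x$ is idle or has head $z$.
Suppose that $z$ occurs there. The argument of $z$ containing $x$ then has as its
body a chain of idle nodes ending in $x$. This argument binds no variable, so its
position is a final call of $z$ of depth $d$, which we have excluded.

Hence the body of $\nf(s)$ is a chain of idle nodes ending in $x$. The collapse
is $\pi_j$ if all their tests succeed, and $\bot$ otherwise.
\end{proof}

\begin{prop}\label{prop:nf}
Let $s$ be an admissible witness of order at most $2$ with a proper position.
Then $\coll{\nf(s)}_\rho\sqsubseteq\coll s_\rho$ for every $\rho$.
\end{prop}
\begin{proof}
Since $\coll y_\rho\sqsubseteq\rho(y)$, an $\eta$-expansion does not increase the
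collapse. So we may assume that $s$ is $\eta$-long, a property preserved by
$\beta$-reduction. As the position of $s$ is proper, removing its leading
abstractions leaves an admissible witness. It thus suffices to treat admissible
$\eta$-long witnesses $s=h\,U_1\dots U_k$ of ground type. We argue by induction on
size, for all $\rho$ at once.

If $h$ is a variable or a terminal, its arguments have order at most $1$ and bind
only ground variables. Their bodies are therefore admissible, and we conclude by
induction and monotonicity.

Otherwise, $h=\lambda\seq{y_1,\dots,y_p}.\,s_0$ and $U_1=\seq{s_1,\dots,s_p}$.
First replace each $s_i$ that has an idle position by its normal form. This does
not increase the size of $s$. By the induction hypothesis for the body of $s_i$,
it does not increase the collapse either. Now put $X=\bigsqcup_i\coll{s_i}_\rho$
and $\rho'=\rho[y_1:=X,\dots,y_p:=X]$. We claim that
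\[
\coll{s_i}_\rho\sqsubseteq\coll{y_i}_{\rho'}\qquad(1\le i\le p).
\]
If $y_i$ is not idle, the right side is $X$. If $y_i$ is idle, then by
Lemma~\ref{lem:idle} the left side is $\bot$ or $\pi_j$. In the latter case
$\pi_j\sqsubseteq X$, so the right side is $\pi_j$ too. This proves the claim.

By monotonicity, $\coll{s_0[\vec s/\vec y]}_\rho\sqsubseteq\coll{s_0}_{\rho'}$.
So contracting the head redex does not increase the collapse. The reduct is
admissible and smaller, and the induction hypothesis applies to it.
\end{proof}

\subsection{Wirings}\label{sec:wirings}

Let $\T$ be the finite set consisting of:
\begin{itemize}
\item the types in $\A$;
\item the types $\tau\to\sigma$ with $\tau,\sigma\in\A$;
\item the types $\sigma_1\to\dots\to\sigma_m\to\tau$ with
  $(\sigma_1\to\dots\to\sigma_m\to o)\in\A$ and $\tau\in\A$.
\end{itemize}
All their argument types are in $\A$. Only types of the second kind can have
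order $3$.

\begin{defi}
A \textbf{wiring} is a closed normal witness, with type in $\T$, that is light or
is a relay.
\end{defi}

\begin{prop}\label{prop:finite}
Wirings have only finitely many collapses.
\end{prop}
\begin{proof}
A wiring has no terminal, and has at most three non-idle nodes on each branch.
Fix its type. We regard the collapse of a node as a function of the values
$X_1,\dots,X_p$ given to the abstractions above it, one value for each list of
variables. The sequence of the types of these abstractions ranges over a finite
set.

We show by induction on $k$ that nodes with at most $k$ non-idle nodes on each
branch yield finitely many functions. For $k=0$ there is no such node. For $k>0$,
such a node is a chain of idle nodes above a non-idle node $h\,U_1\dots U_l$. The
effect of the chain depends only on its set of tests $\pi_j\sqsubseteq X_i$, and
there are finitely many such sets. The head $h$ denotes some $X_i$. By induction,
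each list $U_j$ denotes the join of a subset of a fixed finite set. This leaves
finitely many possibilities.
\end{proof}

We can now choose the set $\K$ of Section~\ref{sec:laws}. It has one constant for
each type in $\T$ and each collapse of a wiring of that type, and this collapse
is its denotation. By Lemma~\ref{lem:proper}(1), a wiring with an idle position
collapses to a projection. We also write $\pi_j$ for the corresponding constant.

\section{Compressing Terms}\label{sec:compact}

We next attach witnesses to expressions. The witnesses can be enormous, but they
serve only to guide the proof. The rewriting system sees the expressions alone.

\subsection{Annotated terms}

We define together the annotated terms, and a set $W(h)$ of closed witnesses for
each terminal, nonterminal or constant $h$. \textbf{Annotated terms} are given by
\[
e ::= h^r\,L_1\dots L_j\ \mid\ y\,L_1\dots L_j\qquad(r\in W(h),\ j\ge0),
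\]
where the $L_i$ are finite lists of annotated terms. Replacing each $h^r$ by $r$
must yield a witness, which we write $\wit(e)$. Substituting an annotated term for
a head variable appends the lists of that variable to it.

A \textbf{template} is an expression $h\,t_1\dots t_j$ in which the symbol $h$ is
neither $0$ nor $+$, and each $t_i$ is a sum of one or more summands, each a
template or $0$. The right side of a rule is a template. An \textbf{expansion} of
$h\,t_1\dots t_j$ is an annotated term $h'\,L_1\dots L_j$ such that:
\begin{itemize}
\item if $h$ is a variable, $h'$ is a variable of the same type, called a
  \textbf{copy} of $h$; otherwise $h'=h^r$ for some $r\in W(h)$;
\item each member of $L_i$ is an expansion of a nonzero summand of $t_i$.
\end{itemize}
Finally, the sets $W(h)$ are generated as follows.
\begin{itemize}
\item For a terminal $a$, $W(a)$ consists of the $a_d$.
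\item For $P\in\K$, $W(P)$ consists of the wirings $r$ of the type of $P$ with
  $\coll r=\intr P$.
\item For a rule $F\,x_1\dots x_m\to t$ and an expansion $e_0$ of $t$, $W(F)$
  contains $\lambda Y_1\dots\lambda Y_m.\,\wit(e_0)$, where $Y_i$ lists the
  copies of $x_i$ in any order.
\end{itemize}
In the last case we keep the rule and $e_0$ as part of the annotation. The
\textbf{rank} of such an annotation is one more than the rank of $e_0$. The rank
of an annotated term is the sum of the ranks of the annotations on its
nonterminals.

\begin{lem}\label{lem:below}
Let $e$ be an expansion of $t$, and let $\rho$ give every copy of a variable the
value of that variable. Then $\coll{\wit(e)}_\rho\sqsubseteq\intr t_\rho$.
\end{lem}
\begin{proof}
We use induction on the rank, and then on $e$. We have
$\coll y_\rho\sqsubseteq\rho(y)$, and $\coll r=\intr h$ when $r\in W(h)$ for a
terminal or constant $h$. If $r\in W(F)$ comes from a rule $F\,\vec x\to t_0$,
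the induction hypothesis gives
$\coll r\sqsubseteq\intr{\lambda\vec x.\,t_0}\sqsubseteq\intr F$. Applications are
handled by monotonicity.
\end{proof}

A \textbf{configuration} is a closed annotated term $e$ of ground type. Forgetting
the depths in $\nf(\wit(e))$ leaves a tree, written $\tree(e)$, which has
$\#\wit(e)$ nodes.

\begin{lem}\label{lem:exists}
If $T\in\Lang(G)$, there is a configuration $S^r$ with $\tree(S^r)=T$.
\end{lem}
\begin{proof}
We show that if a closed ground term $t$ of $G$ derives $T$, then for every $d$
it has an expansion with position $d$ and tree $T$. We use induction on the
length of the derivation, and then on $t$. If $t=a\,t_1\dots t_k$, take
$a^{a_d}\seq{e_1}\dots\seq{e_k}$, where $e_i$ is given by induction at depth
$d+1$.

Otherwise the derivation starts with $F\,\vec u\to t_0[\vec u/\vec x]$, and the
reduct has a suitable expansion $e$. By induction on $t_0$, we can write
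$e=e_0[e_y/y]_y$, where $e_0$ is an expansion of $t_0$, and $e_y$ is an expansion
of $u_i$ for each copy $y$ of $x_i$. The point is that an expansion of
$u_i\,t_1\dots t_j$ is an expansion of $u_i$ followed by $j$ further lists. Put
$r=\lambda Y_1\dots\lambda Y_m.\,\wit(e_0)$, and let $L_i$ list the $e_y$ for $y$
in $Y_i$. Then $F^r L_1\dots L_m$ is an expansion of $F\,\vec u$ whose witness
$\beta$-reduces to $\wit(e)$.
\end{proof}

\subsection{Compact terms}

The \textbf{children} of an annotated term are the members of its lists. Its
\textbf{parts} are the term itself and the parts of its children. The parts of a
configuration are closed and have types in $\A$. So each has a payoff, that of
its witness, and is heavy or light. Each also has a proper position, by
Lemma~\ref{lem:proper}(2).

Proposition~\ref{prop:payoff} has the following consequence for a part $e$ of a
configuration.
\begin{equation}\label{eq:super}
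\text{If $e_1,\dots,e_m$ are disjoint parts of $e$ and $m\ge1$, then }
\textstyle\sum_j\kappa(e_j)\le\kappa(e).
\end{equation}
In particular, the children of a light part are light. Also, if a heavy part has
a child with the same payoff, its other children are light.

The \textbf{erasure} of a part is the template
\[
\er{h^r\,L_1\dots L_j}=h\,\er{L_1}\dots\er{L_j}.
\]
Here $\er L$ is the sum of $0$, of the erasures of all heavy members of $L$, and
of the \emph{distinct} erasures of its light members. Note that $e$ is an
expansion of $\er e$.

\begin{defi}
A part of a configuration is \textbf{compact} if:
\begin{enumerate}
\item each of its light parts has the form $P^r$, with $P\in\K$ and no lists;
\item none of its heavy parts has a grandchild with the same payoff.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:size}
If $e$ is compact and heavy, then $\er e$ has size $O(\kappa(e))$. If $L$ is a
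list of disjoint compact parts of a configuration whose tree has $n$ nodes, then
$\er L$ has size $O(n)$.
\end{lem}
\begin{proof}
The heavy parts of $e$ form a tree. Divide it into maximal chains of constant
payoff. By compactness, each chain has at most two elements.

There are at most $2\kappa(e)-1$ chains, by induction. Indeed, let
$k_1,\dots,k_m$ be the payoffs of the heavy children of the lowest element of the
top chain. The number of chains is at most $1+\sum_j(2k_j-1)$. This is at most
$2\kappa(e)-1$: for $m=0$ because $e$ is heavy, for $m=1$ because
$k_1<\kappa(e)$, and for $m\ge2$ by \eqref{eq:super}.

Each heavy part contributes a bounded number of symbols to $\er e$, since it has
boundedly many lists and each list has at most $|\K|$ light summands. This proves
the first claim. The second follows, since by \eqref{eq:super} the heavy members
of $L$ have total payoff at most $2n-1$.
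\end{proof}

\subsection{Compaction}

To prove termination later, we assign to an annotated term the triple
\[
\mu(e)=(\text{rank of $e$},\ \ \text{number of parts of order $2$},\ \
\text{number of parts}),
\]
and order these triples lexicographically.

\begin{lem}\label{lem:compact}
Let $e$ be a part of a configuration, and suppose its children are compact. There
is a compact $e^\circ$ such that:
\begin{enumerate}
\item $\wit(e^\circ)$ and $\wit(e)$ have the same position and normal form;
\item no component of $\mu(e^\circ)$ exceeds that of $\mu(e)$;
\item $\er e$ rewrites to $\er{e^\circ}$ in at most one step, by a law of bounded
  size.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $e$ is light. Its children are light and compact, so they are
constants, and $\er e$ has bounded size. The witness $r=\nf(\wit(e))$ is a wiring.
Let $P$ be its constant, and put $e^\circ=P^r$. By Proposition~\ref{prop:nf} and
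Lemma~\ref{lem:below},
\[
\intr P=\coll r\sqsubseteq\coll{\wit(e)}\sqsubseteq\intr{\er e},
\]
so $\er e\Rightarrow P$ is a law.

Suppose next that $e$ is heavy. If it is compact, put $e^\circ=e$. Otherwise it
has a child $e_2$, which has a child $e_3$, with
$\kappa(e)=\kappa(e_2)=\kappa(e_3)$. All other children of $e$ and $e_2$ are
light, and hence are constants. Let $\ell$ be $\er e$ with the occurrence of
$\er{e_3}$ replaced by a variable $x$. Then $\ell$ has bounded size. Replacing
$e_3$ in $e$ by a copy $z$ of $x$ gives an expansion of $\ell$. Let $c$ be its
witness.

By the equality case of Proposition~\ref{prop:payoff},
$r=\lambda\seq z.\,\nf(c)$ is a wiring. Let $P$ be its constant, and put
$e^\circ=P^r\seq{e_3}$. The variable $z$ is a hole, since $e_3$ is heavy and has a
proper position. So Proposition~\ref{prop:nf} and Lemma~\ref{lem:below} give, for
every $X$,
\[
\intr P(X)=\coll{\nf(c)}_{[z:=X]}\sqsubseteq\coll c_{[z:=X]}
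\sqsubseteq\intr\ell_{[x:=X]} .
\]
Thus $\ell\Rightarrow P\,(0+x)$ is a law, and it rewrites $\er e$ to
$\er{e^\circ}$. As $e_2$ is compact, $e_3$ has no child with its own payoff.
Hence $e^\circ$ is compact.

In each case, (1) and (2) are immediate from the definition of $e^\circ$.
\end{proof}

We call the replacement of $e$ by $e^\circ$ a \textbf{compaction}. It preserves
the tree of the surrounding configuration, and the payoffs of the parts that
contain $e$.

\section{Derivations in Linear Space}\label{sec:linear}

We now run a derivation on compact configurations. Each step unfolds the head and
then restores compactness.

\subsection{Unfolding the head}

\begin{lem}\label{lem:head}
There is a finite set of templates with the following property. Let
$e=h^r\,L_1\dots L_m$ be a compact configuration, where $h$ is not a terminal.
Then we can find a template $t$ in this set, with variables among
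$x_1,\dots,x_m$, an expansion $e_0$ of $t$, and a member $e_y$ of $L_i$ for each
copy $y$ of $x_i$, such that:
\begin{enumerate}
\item $e'=e_0[e_y/y]_y$ is a configuration, with $\tree(e')=\tree(e)$ and
  $\mu(e')<\mu(e)$;
\item $\er e\Rightarrow^* t[\er{L_i}/x_i]_i$ by laws of bounded size, through
  expressions of size linear in that of $\er e$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $r=\lambda Y_1\dots\lambda Y_m.\,b$. The lists $Y_i$ and $L_i$ have the same
length. For $y$ in $Y_i$, let $e_y$ be the corresponding member of $L_i$.

If $h$ is a nonterminal, its annotation supplies a rule $h\,\vec x\to t$ and an
expansion $e_0$. The rule is a law, $\wit(e)$ $\beta$-reduces to $\wit(e')$, and
the rank drops by one.

Now let $h\in\K$, so that $r$ is a wiring. Let $b^-$ be obtained from $b$ by
replacing every idle node with its child. This respects positions. Consider an
idle variable $y$ in $Y_i$, with its exit in the $j$-th list. By
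Lemma~\ref{lem:proper}(1), $\wit(e_y)$ normalizes to a projection. Hence $b$ and
$b^-$ have the same normal form once the $\wit(e_y)$ are substituted. Moreover,
such an $e_y$ is light and compact, so $\er{e_y}$ is the constant $\pi_j$.

Let $\Pi_i$ be the sum of the distinct constants $\pi_j$ that arise in this way
from $Y_i$. They are summands of $\er{L_i}$. By duplicating them we obtain
\[
\er e\Rightarrow^* h\,(\er{L_1}+\Pi_1)\dots(\er{L_m}+\Pi_m),
\]
where empty sums $\Pi_i$ are omitted. Below we define a template $t$ of bounded
size such that
\begin{equation}\label{eq:template}
\intr t_{[x_i:=X_i]_i}=\coll{b^-}_{[Y_i:=X_i]_i}
\qquad\text{for all }X_1,\dots,X_m .
\end{equation}
When $\intr{\Pi_i}\sqsubseteq X_i$ for all $i$, every test in $b$ succeeds, and
the right side of \eqref{eq:template} equals $\intr h(X_1)\dots(X_m)$. By
monotonicity,
\[
h\,(x_1+\Pi_1)\dots(x_m+\Pi_m)\Rightarrow t
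\]
is then a law, which gives (2). It remains to define $t$ and $e_0$, and to check
that $\mu$ decreases. In both cases below the rank is unchanged.

\emph{If $r$ is light}, then $b^-$ is a final node, or an active node whose
children are final. It has no abstraction, so it is itself an annotated term,
which we take as $e_0$. To obtain $t$, rename the variables of $Y_i$ to $x_i$, and
replace each list by the sum of $0$ and its distinct members. Then $t$ has bounded
size and satisfies \eqref{eq:template}. Passing from $e$ to $e'$ creates no part
of order $2$. The number of parts drops, because the child substituted for the
head of $b^-$ merges with the root.

\emph{If $r$ is a relay}, then $Y_1=\seq z$ and $b^-=z\,U_1\dots U_k$. For each
argument $u$ of $z$, let $Y_i^u$ be the sublist of $Y_i$ of the variables that
occur in $u$, and put
\[
q_u=\lambda Y_2^u\dots\lambda Y_m^u.\,u .
\]
This is a closed normal witness of order at most $2$, with type in $\T$. It has
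no terminal and at most one active call. So it is a wiring, with some constant
$Q_u$. Let $e_0$ be $b^-$ with each $u$ replaced by the annotated term
$Q_u^{q_u}\,Y_2^u\dots Y_m^u$. Then $\wit(e_0)$ $\beta$-reduces to $b^-$.

Put $t=x_1\,t_1\dots t_k$, where $t_l$ is the sum of $0$ and the distinct
expressions $Q_u\,x_2\dots x_m$ for $u$ in $U_l$. This template has bounded size,
since $\K$ is finite. It has $e_0$ as an expansion, and satisfies
\eqref{eq:template}. The new parts of $e'$, headed by the $Q_u$, have order at
most $1$. The part $e_z$, of order $2$, merges with the root. So the number of
parts of order $2$ drops.
\end{proof}

\subsection{Restoring compactness}

The expansion $e_0$ may use a subterm of $t$ many times, and we cannot afford to
make all these copies at once. We make them one at a time, and compact each before
starting the next.

\begin{lem}\label{lem:restore}
For each template $t$ there is a constant $C_t$ with the following property. Let
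$e_0$ be an expansion of $t$. For each variable $x_i$, let $L_i$ be a list of
compact terms such that $\er{L_i}$ has size at most $N$. For each copy $y$ of
$x_i$, let $e_y$ be a member of $L_i$. Suppose that $e_0[e_y/y]_y$ is a part of a
configuration whose tree has $n$ nodes.

Then compactions turn $e_0[e_y/y]_y$ into a compact $e''$ such that
\[
t[\er{L_i}/x_i]_i\Rightarrow^*\er{e''}
\]
by laws of bounded size, through expressions of size at most $C_t(N+n)$.
\end{lem}
\begin{proof}
We use induction on $t=h\,t_1\dots t_j$. Write $e_0=h'\,M_1\dots M_j$, and let
$\theta$ be the substitution $[\er{L_i}/x_i]_i$. If $h'$ is a copy $y$ of $x_i$,
first rewrite the head $\er{L_i}$ of $t\theta$ to its summand $\er{e_y}$.

Next, treat each argument $t_l\theta$ in turn. We maintain an expression
$t_l\theta+\er M$, where $M$ lists the compact terms obtained from the members of
$M_l$ treated so far. We start with $t_l\theta\Rightarrow t_l\theta+0$. The next
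member of $M_l$ is an expansion of a summand $t'$ of $t_l$, and we treat it in
three steps:
\begin{enumerate}
\item duplicate the summand $t'\theta$;
\item rewrite the duplicate to the erasure of a compact term, by the induction
  hypothesis;
\item if this term is light, and a light member of $M$ has the same erasure,
  delete the new summand.
\end{enumerate}
When $M_l$ is exhausted, delete $t_l\theta$.

The members of $M$ are disjoint compact parts of a configuration whose tree has
$n$ nodes. So $\er M$ has size $O(n)$, by Lemma~\ref{lem:size}. At any moment the
whole expression consists of a head, at most $j$ expressions $t_l\theta$, at most
$j$ sums $\er M$, and at most one duplicate in progress. Its size is therefore at
most $C_t(N+n)$ for a suitable $C_t$.

We have now reached the erasure of a part whose children are compact. These
children are the terms just built, together with the children of $e_y$ when
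$h'=y$. One application of Lemma~\ref{lem:compact} finishes the proof.
\end{proof}

\subsection{Linear workspace}

We can now assemble the pieces.

\begin{thm}\label{th:workspace}
Let $G$ be a tree grammar of order at most $3$. There are a finite set of
constants $\K$, and numbers $B$ and $C$, such that for every tree $T$ the
following are equivalent:
\begin{enumerate}
\item $T\in\Lang(G)$;
\item $S\Rightarrow_B^*T$;
\item $S\Rightarrow_B^*T$ through expressions of size at most $C\,|T|$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\K$ as in Section~\ref{sec:wirings}, and let $B$ bound the sizes of all laws
used above. Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{lem:sound}.

For the last implication, consider a compact configuration $e$ whose tree has $n$
nodes. By Lemma~\ref{lem:size}, $\er e$ has size $O(n)$. If its head is not a
terminal, Lemmas~\ref{lem:head} and~\ref{lem:restore} give a compact
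configuration $e''$ with the same tree and with $\mu(e'')<\mu(e)$. They also give
$\er e\Rightarrow_B^*\er{e''}$ through expressions of size $O(n)$, since only
finitely many templates are involved. Choose $C\ge1$ so that both bounds are at
most $Cn$.

We show by induction on $\mu(e)$ that $\er e\Rightarrow_B^*\tree(e)$ through
expressions of size at most $Cn$. If the head is not a terminal, pass to $e''$.
Otherwise $e=a^{a_d}\seq{e_1}\dots\seq{e_k}$, where the $e_i$ are compact
configurations with smaller $\mu$. Their trees have sizes $n_i$ with
$1+\sum_i n_i=n$. Rewrite $\er e$ to $a\,\er{e_1}\dots\er{e_k}$ by deleting the
summands $0$, and then rewrite each argument by induction. All these expressions
have size at most $\max(Cn,\,1+\sum_i Cn_i)=Cn$.

Finally, if $T\in\Lang(G)$, Lemma~\ref{lem:exists} gives a configuration $S^r$
with tree $T$. It is heavy and has no children, so it is compact, and its erasure
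is $S$.
\end{proof}

\section{Consequences for Tree and Word Languages}\label{sec:words}

\subsection{Tree languages}

We regard a tree as a word by writing it in prefix notation.

\begin{cor}\label{cor:trees}
Every tree language of order at most $3$ is context-sensitive.
\end{cor}
\begin{proof}
The finitely many laws of $\Rightarrow_B$ can be stored in the finite control of
a Turing machine. An expression of size $m$ occupies $O(m)$ cells, and a law can
be applied to it in space $O(m)$. On input $T$, the machine starts from $S$ and
applies laws nondeterministically. It rejects if the size exceeds $C|T|$, and
accepts on reaching $T$. By Theorem~\ref{th:workspace}, it accepts exactly
$\Lang(G)$, in linear space.
\end{proof}

\subsection{Word languages}

The \textbf{frontier} of a tree is the word formed by its leaves, from left to
right. Taking frontiers accounts for exactly one order, and we need the following
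direction.

\begin{thm}[Asada and Kobayashi \cite{AK16}]\label{th:ak}
Let $L$ be generated by a word grammar of order $k+1$. There is a tree grammar of
order at most $k$ whose set of frontiers is $L$, except that the empty word, if it
is in $L$, is represented by a special one-letter word.
\end{thm}

We arrive at the main result.

\begin{thm}\label{th:main}
Every language generated by a word grammar of order at most $4$, safe or not, is
context-sensitive.
\end{thm}
\begin{proof}
The empty word can be handled separately. Take a tree grammar $G$ of order at
most $3$ from Theorem~\ref{th:ak}. Replace any unary terminal by a nonterminal $I$
with rule $I\,x\to x$. This does not change the frontiers, and now a tree with
frontier $w$ has fewer than $2|w|$ nodes.

On a nonempty input $w$, rewrite from $S$ as in Corollary~\ref{cor:trees}, with
size bound $2C|w|$. Accept on reaching a tree with frontier $w$. By
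Theorem~\ref{th:workspace}, this nondeterministic machine accepts $w$ exactly when
$w$ is in the language. It runs in linear space, so the language is
context-sensitive \cite{Kur64}.
\end{proof}

In particular, a word grammar whose language is not context-sensitive must have
order at least $5$, and such a tree grammar must have order at least $4$.

\section{Conclusion}

We have shown that word languages of order four are context-sensitive without
any safety assumption. The space bound comes from a static quantity. The payoff
of an argument depends only on its position and its terminals, and it determines
how much of that argument a derivation has to keep.

The result has two limits. First, it asserts that a linear bounded automaton
exists for each grammar. We give no procedure for computing that automaton, since
we do not decide which small inequalities are laws. Second, we make no claim about
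word languages of order five. The count in Proposition~\ref{prop:payoff} relies on
the arguments of each $z_j$ binding only ground variables, and this fails one order
higher.

\begin{thebibliography}{HMOS08}

\bibitem[Aho68]{Aho68}
A.~V. Aho.
Indexed grammars: an extension of context-free grammars.
\emph{J. ACM}, 15(4):647--671, 1968.

\bibitem[AK16]{AK16}
K.~Asada and N.~Kobayashi.
On word and frontier languages of unsafe higher-order grammars.
In \emph{ICALP}, LIPIcs 55, pages 111:1--111:13, 2016.
Full version: arXiv:1604.01595.

\bibitem[AMO05]{AMO05}
K.~Aehlig, J.~G. de Miranda, and C.-H.~L. Ong.
Safety is not a restriction at level 2 for string languages.
In \emph{FoSSaCS}, 2005.

\bibitem[COP25]{COP25}
P.~Clairambault, F.~Olimpieri, and H.~Paquet.
From thin concurrent games to generalized species of structures (extended
version).
\emph{Log. Methods Comput. Sci.}, 21(4:12), 2025.
Conference version in \emph{LICS}, 2023.

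\bibitem[Dam82]{Dam82}
W.~Damm.
The IO- and OI-hierarchies.
\emph{Theor. Comput. Sci.}, 20:95--207, 1982.

\bibitem[ER08]{ER08}
T.~Ehrhard and L.~Regnier.
Uniformity and the Taylor expansion of ordinary lambda-terms.
\emph{Theor. Comput. Sci.}, 403:347--372, 2008.

\bibitem[FGHW08]{FGHW08}
M.~Fiore, N.~Gambino, M.~Hyland, and G.~Winskel.
The cartesian closed bicategory of generalised species of structures.
\emph{J. London Math. Soc.}, 77(1):203--220, 2008.

\bibitem[HMOS08]{HMOS08}
M.~Hague, A.~S. Murawski, C.-H.~L. Ong, and O.~Serre.
Collapsible pushdown automata and recursion schemes.
In \emph{LICS}, 2008.

\bibitem[IM08]{IM08}
K.~Inaba and S.~Maneth.
The complexity of tree transducer output languages.
In \emph{FSTTCS}, 2008.

\bibitem[KIT14]{KIT14}
N.~Kobayashi, K.~Inaba, and T.~Tsukada.
Unsafe order-2 tree languages are context-sensitive.
In \emph{FoSSaCS}, 2014.

\bibitem[Kur64]{Kur64}
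S.-Y. Kuroda.
Classes of languages and linear-bounded automata.
\emph{Information and Control}, 7(2):207--223, 1964.

\bibitem[Mel05]{Mel05}
P.-A. Melli\`es.
Asynchronous games 4: a fully complete model of propositional linear logic.
In \emph{LICS}, pages 386--395, 2005.

\bibitem[MPV18]{MPV18}
D.~Mazza, L.~Pellissier, and P.~Vial.
Polyadic approximations, fibrations and intersection types.
\emph{Proc. ACM Program. Lang.}, 2(POPL), 2018.

\bibitem[Par16]{Par16}
P.~Parys.
A characterization of lambda-terms transforming numerals.
\emph{J. Funct. Program.}, 26, 2016.

\bibitem[Par20]{Par20}
P.~Parys.
On the expressive power of higher-order pushdown systems.
\emph{Log. Methods Comput. Sci.}, 16(3:11), 2020.

\bibitem[Pre26]{Pre26}
\emph{Unsafe higher-order recursion schemes can generate non-context-sensitive
word languages}.
Preprint, arXiv:2612.15314, December 2026.

\bibitem[TAO17]{TAO17}
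T.~Tsukada, K.~Asada, and C.-H.~L. Ong.
Generalised species of rigid resource terms.
In \emph{LICS}, 2017.

\end{thebibliography}

\end{document}
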